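\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\fppf}{\mathrm{fppf}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\begin{document}

\title{Torsors over discrete Hodge algebras, one face at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an affine group scheme over a commutative ring $R$, and let $A$ be the quotient of
$R[x_1,\ldots,x_n]$ by a monomial ideal. Assume that the ideal is square-free or that $G$ is smooth.
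A.~Stavrova proved, for $G$ flat and finitely presented, that if $G$-torsors over polynomial rings over $R$
are extended from $R$, then so are $G$-torsors over $A$. We give a short elementary proof of her theorem
which uses no patching of torsors or modules. It shows that an individual torsor over $A$ is extended as soon as
its restrictions to the coordinate subspaces of $\Spec A$ are extended. The same argument yields the
companion theorem on non-stable $K_1$-functors.
\end{abstract}

\maketitle

\section{Introduction}

All rings in this note are commutative and unital, and $R$ is an arbitrary such ring.
By a discrete Hodge algebra over $R$ we mean a quotient $A=R[x_1,\ldots,x_n]/I$, where the ideal $I$
is given by a set of non-constant monomials. The algebra is square-free when these monomials are.
In that case $\Spec A$ is a union of coordinate subspaces of $\mathbb A^n_R$, and in general it is a nilpotent
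thickening of such a union. The map $A\to R$ will always be the one that sends every $x_i$ to $0$.

The Quillen--Suslin theorem and the Bass--Quillen conjecture concern projective modules over polynomial rings.
T.~Vorst~\cite{Vo} found that discrete Hodge algebras present no further obstruction: if finitely generated
projective modules over all polynomial rings over $R$ come from $R$, then the same is true over $A$. Other proofs
were given by H.~Lindel~\cite{Li} and M.~K.~Keshari~\cite{Ke}. A.~Stavrova~\cite[Theorem~1.1]{St-dh}
carried the result over from modules to torsors. Our purpose is to give a simple proof of her theorem.
We state it without the original assumption that $G$ is faithfully flat and locally of finite
presentation, which we do not need.

\begin{thm}\label{thm:H1}
Let $G$ be an affine $R$-group scheme, and let $\tau$ be a Grothendieck topology on $R$-schemes which is no finer
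than the fppf topology. Suppose that the maps
$$
H^1_\tau(R[x_1,\ldots,x_m],G)\to H^1_\tau(R,G),\qquad m\ge 1,
$$
all have trivial kernel (respectively, are all bijective). Then $H^1_\tau(A,G)\to H^1_\tau(R,G)$ has the same
property in each of the following cases:

(i) $A$ is a square-free discrete Hodge algebra over $R$;

(ii) $A$ is any discrete Hodge algebra over $R$, and $G$ is smooth.
\end{thm}

The proof in~\cite{St-dh} writes a square-free algebra as a fibre product of smaller ones, following Vorst.
It then extends Milnor patching to $G$-torsors by means of Ferrand's theory of push-outs, and runs an induction with the
help of the Swan--Weibel homotopy trick. Keshari's proof for modules is shorter, but it also rests
on Vorst's fibre product and on Milnor patching. We use none of these tools. The two torsors to be compared
already exist over $A$, so only an isomorphism between them has to be constructed, and we construct it over
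the coordinate subspaces one after another. The only results quoted in the proof are descent of affine schemes,
descent of smoothness, and the infinitesimal lifting property. The argument also applies to one torsor at a time,
with no hypothesis on the others (Theorem~\ref{thm:one}).

The step from one subspace to the next (Lemma~\ref{lem:extend}) is an adaptation of J.~C.~Moore's proof
that simplicial groups are Kan complexes, see~\cite[Tag 00MG]{Kerodon}. Its counterpart for diagrams of modules
was proved by inclusion--exclusion by D.~Notbohm and N.~Ray~\cite[\S 3]{NR}, who also record the well-known
description of a Stanley--Reisner ring as an inverse limit. The idea of correcting an isomorphism by a
lifted automorphism occurs, for modules over a Milnor square, in a result of A.~Wiemers~\cite[Proposition 2.1]{Wi}
on which~\cite{Ke} relies. The passage from (i) to (ii) through a nilpotent ideal is as in~\cite{St-dh}.

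Theorem~\ref{thm:H1} is mainly applied to reductive groups. Following~\cite{St-dh,St-A1}, a reductive $R$-group
has isotropic rank $\ge r$ when each of its non-trivial normal semisimple $R$-subgroups has a split subtorus of rank $r$.
For such groups the hypothesis of Theorem~\ref{thm:H1} is supplied by deep known theorems on polynomial rings,
which we quote and do not reprove. This gives~\cite[Corollary 1.2]{St-dh}, now with finite fields allowed.

\begin{cor}\label{cor:torsors}
Let $R$ be a regular domain containing a field $k$, let $G$ be a reductive $R$-group of isotropic rank $\ge 1$,
and let $A$ be a discrete Hodge algebra over $R$. Then $H^1_{\Nis}(A,G)\to H^1_{\Nis}(R,G)$ is bijective.
When $\operatorname{char}k=0$, the kernel of $H^1_{\et}(A,G)\to H^1_{\et}(R,G)$ is trivial.
\end{cor}

The proof of Theorem~\ref{thm:H1} occupies \S\S~\ref{sec:limit}--\ref{sec:torsors}, and
Corollary~\ref{cor:torsors} is deduced in~\S~\ref{sec:reductive}.

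Vorst~\cite{Vo} also treated the quotients of $\SL_r$ by its elementary subgroup.
Stavrova~\cite[Theorem 1.3]{St-dh} obtained an analogous result over Noetherian rings for the non-stable
$K_1$-functor $K_1^{G,P}$ of a reductive group $G$ with a parabolic subgroup $P$, by a separate argument with
relative elementary subgroups. In~\S~\ref{sec:K1} we recall the definitions and show that this result is another
instance of Lemma~\ref{lem:extend}.

\begin{thm}\label{thm:K1}
Let $P$ be a parabolic subgroup of a reductive $R$-group $G$. Suppose that
$K_1^{G,P}(R[x_1,\ldots,x_m])\to K_1^{G,P}(R)$ is bijective for every $m\ge 1$. Then so is
$K_1^{G,P}(A)\to K_1^{G,P}(R)$ for every square-free discrete Hodge algebra $A$ over $R$.
\end{thm}

\begin{cor}\label{cor:K1}
Let $R$ be a regular ring containing a field, and let $G$ be a reductive $R$-group of isotropic rank $\ge 2$.
Then $K_1^G(A)\cong K_1^G(R)$ for every square-free discrete Hodge algebra $A$ over $R$.
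\end{cor}

\section{Discrete Hodge algebras as inverse limits}\label{sec:limit}

Fix a discrete Hodge algebra $A=R[x_1,\ldots,x_n]/I$, together with the monomials generating $I$.
The support of a monomial is the set of those $i$ for which $x_i$ occurs in it. Call a subset
$\sigma\subseteq\{1,\ldots,n\}$ a \emph{face} of $A$ if it does not contain the support of any generator, and let
$\Sigma$ be the set of all faces. A \emph{subcomplex} is a subset of $\Sigma$, possibly empty, that is closed under
taking subsets. For a face $\sigma$ put
$$
R[\sigma]=R[x_i:i\in\sigma].
$$
This polynomial ring is the quotient of $A$ by the variables outside $\sigma$. For $\rho\subseteq\sigma$, setting
the variables outside $\rho$ equal to zero defines a homomorphism of $A$-algebras $R[\sigma]\to R[\rho]$.
For a functor $X$ on $A$-algebras, we write $u\mapsto u|_\rho$ for the induced maps from $X(A)$ or
$X(R[\sigma])$ to $X(R[\rho])$.

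\begin{dfn}
A \emph{compatible family} for $X$ on a subcomplex $\Sigma'$ consists of elements
$u_\sigma\in X(R[\sigma])$, $\sigma\in\Sigma'$, such that $u_\sigma|_\rho=u_\rho$ whenever $\rho\subseteq\sigma$.
\end{dfn}

\begin{lem}\label{lem:limit}
Let $X$ be an affine $A$-scheme. The map $u\mapsto(u|_\sigma)$ from $X(A)$ to the set of compatible
families on $\Sigma$ is bijective if $A$ is square-free, and surjective if $X$ is smooth over $A$.
\end{lem}
\begin{proof}
Let $A$ be square-free. Then the monomials whose support is a face form an $R$-basis of $A$. In a compatible family of
polynomials $a_\sigma\in R[\sigma]$, a monomial with support $\rho$ has the same coefficient in all
$a_\sigma$ with $\sigma\supseteq\rho$, namely its coefficient in $a_\rho$. So the family comes from a unique
element of $A$, that is, $A=\varprojlim_{\sigma\in\Sigma} R[\sigma]$. The first claim follows, since
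$X(-)=\Hom_{A\text{-alg}}(\mathcal O(X),-)$ preserves limits.

For general $A$, replace each generator of $I$ by the square-free monomial with the same support. This defines a
square-free quotient $A_0$ of $A$ with the same faces, so a compatible family comes from a point of $X(A_0)$.
The kernel of $A\to A_0$ is generated by finitely many nilpotent elements, and hence is a nilpotent ideal. If $X$ is
smooth, the point therefore lifts to $X(A)$~\cite[Tag 00TN]{Stacks}.
\end{proof}

\section{Compatible families and $G$-torsors}\label{sec:torsors}

We keep the notation of~\S~\ref{sec:limit}. In the next lemma it matters that $H$ is defined on all
$R$-algebras, since we apply it to inclusions $R[\rho]\subseteq R[\sigma]$, which are not $A$-linear.

\begin{lem}\label{lem:extend}
Let $H$ be a functor from $R$-algebras to groups, and let $X$ be a functor from $A$-algebras to sets with a
right action of $H$. Assume that for every face $\sigma$ the set $X(R[\sigma])$ is non-empty and
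$H(R[\sigma])$ acts on it simply transitively. Then every compatible family for $X$ on a subcomplex $\Sigma'$
extends to a compatible family on $\Sigma$.
\end{lem}
\begin{proof}
It is enough to extend the family $(u_\rho)_{\rho\in\Sigma'}$ to one more face, a minimal face $\sigma$ outside $\Sigma'$.
Thus we need $u\in X(R[\sigma])$ such that
\begin{equation}\label{eq:agree}
u|_{\sigma\setminus i}=u_{\sigma\setminus i}
\end{equation}
for all $i\in\sigma$. Start with an arbitrary $u$. We show how to achieve~\eqref{eq:agree} for a given $i$ while
preserving it for every other index for which it already holds; doing this for each $i$ in turn finishes the proof.

Let $h\in H(R[\sigma\setminus i])$ be the element such that
$$
u|_{\sigma\setminus i}\cdot h=u_{\sigma\setminus i},
$$
and let $\tilde h\in H(R[\sigma])$ be its image under the inclusion $R[\sigma\setminus i]\subseteq R[\sigma]$.
Then $\tilde h|_{\sigma\setminus i}=h$, so $u\tilde h$ satisfies~\eqref{eq:agree} for $i$.

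Suppose that $u$ satisfies~\eqref{eq:agree} for some $j\ne i$, and put $\rho=\sigma\setminus\{i,j\}$.
Then $u|_\rho=u_\rho$. Restricting the equation that defines $h$ to $\rho$, we get $u_\rho\cdot h|_\rho=u_\rho$, whence
$h|_\rho=1$. The composite $R[\sigma\setminus i]\subseteq R[\sigma]\to R[\sigma\setminus j]$ factors through the
restriction to $R[\rho]$, so $\tilde h|_{\sigma\setminus j}=1$. Hence $u\tilde h$ still satisfies~\eqref{eq:agree} for $j$.
\end{proof}

By a $G$-torsor we mean a torsor in the category of fppf sheaves. For $\tau$ as in Theorem~\ref{thm:H1} and an
$R$-algebra $B$, the set $H^1_\tau(B,G)$ is the pointed subset of $H^1_{\fppf}(B,G)$ formed by the torsors
that are $\tau$-locally trivial. It is functorial in $B$, and nothing else about $\tau$ will be used.

\begin{thm}\label{thm:one}
Let $G$ be an affine $R$-group scheme, and assume that $A$ is square-free or $G$ is smooth. Let $E$ be a
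$G$-torsor over $A$, and let $F$ be a $G$-torsor over $R$. If $E_{R[\sigma]}\cong F_{R[\sigma]}$ for every face
$\sigma$, then $E\cong F_A$.
\end{thm}
\begin{proof}
Put $X(B)=\Isom_G(F_B,E_B)$ for $A$-algebras $B$, and $H(B)=\Aut_G(F_B)$ for $R$-algebras $B$.
Over an fppf covering that trivializes $E$ and $F_A$, the sheaf $X$ becomes isomorphic to $G$. By descent,
$X$ is an affine $A$-scheme, and it is smooth if $G$ is~\cite[Tags 0245, 02VL]{Stacks}.
The sets $X(R[\sigma])$ are non-empty by assumption, and $H(R[\sigma])$ acts on them simply transitively by
composition. Lemma~\ref{lem:extend}, applied to the empty subcomplex, provides a compatible family on $\Sigma$.
By Lemma~\ref{lem:limit} it comes from an element of $X(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H1}]
Take $E\in H^1_\tau(A,G)$, and let $F\in H^1_\tau(R,G)$ be its image. In the case of trivial kernels, assume that
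$F$ is trivial. For every face $\sigma$, the classes $E_{R[\sigma]}$ and $F_{R[\sigma]}$ in $H^1_\tau(R[\sigma],G)$
both map to $F$, so they coincide by the hypothesis. By Theorem~\ref{thm:one} we have $E\cong F_A$.
Thus $H^1_\tau(A,G)\to H^1_\tau(R,G)$ has trivial kernel (respectively, is injective). It is surjective because
$R\to A\to R$ is the identity.
\end{proof}

\begin{rem}
Smoothness cannot be omitted in (ii). Let $R=k$ be a field of characteristic $p>0$, and let $G=\mu_p$. For a $k$-algebra
$B$ with trivial Picard group one has $H^1_{\fppf}(B,G)=B^\times/(B^\times)^p$. Hence the maps in the hypothesis of
Theorem~\ref{thm:H1} are bijective, whereas for $A=k[x]/(x^2)$ the class of $1+x$ is a non-trivial element of the kernel.
\end{rem}

\section{Torsors under reductive group schemes}\label{sec:reductive}

To deduce Corollary~\ref{cor:torsors} we need two known results on polynomial rings. The first is due to
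Stavrova~\cite{St-dh,St-A1}. We quote it in the form proved, by a different method, by K.~\v{C}esnavi\v{c}ius. His statement
concerns totally isotropic groups. These include the groups of isotropic rank $\ge 1$ by~\cite[\S 2]{St-A1},
where it is also shown that the condition ``isotropic rank $\ge r$'' is stable under base change.

\begin{thm}[{\cite[Theorem 1.5]{Ce}}]\label{thm:BQ}
Let $R$ be a regular domain containing a field, and let $G$ be a reductive $R$-group of isotropic rank $\ge 1$.
Then every generically trivial $G$-torsor over $R[x_1,\ldots,x_m]$ is extended from $R$, and
$H^1_{\Nis}(R,G)\to H^1_{\Nis}(R[x_1,\ldots,x_m],G)$ is bijective.
\end{thm}

\begin{thm}[\cite{RR}]\label{thm:RR}
If $G$ is a connected reductive group over a field $K$ of characteristic $0$, then every $G$-torsor over $K[x]$ is
extended from $K$.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:torsors}]
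Since $G$ is smooth and affine, Theorem~\ref{thm:H1}~(ii) reduces both claims to the case $A=R[x_1,\ldots,x_m]$.
The first claim is then part of Theorem~\ref{thm:BQ}. For the second, induction on $m$ allows us to assume $m=1$.
Let $E$ be a $G$-torsor over $R[x]$ that is trivial at $x=0$, and let $K$ be the fraction field of $R$.
By Theorem~\ref{thm:RR} the torsor $E_{K[x]}$ is extended from $K$, and hence trivial. By Theorem~\ref{thm:BQ}
the torsor $E$ is then extended from $R$, and hence trivial.
\end{proof}

\section{Non-stable $K_1$-functors}\label{sec:K1}

Let $P$ be a parabolic subgroup of a reductive $R$-group $G$, and choose an opposite parabolic subgroup $P^-$.
For an $R$-algebra $B$, the $B$-points of the unipotent radicals of $P$ and $P^-$ generate a subgroup $E_P(B)$ of
$G(B)$, and $K_1^{G,P}(B)$ is the pointed set $G(B)/E_P(B)$. Suppose that $G$ has isotropic rank $\ge 2$ and that $P$
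contains no non-trivial normal semisimple subgroup of $G$. Then $E_P(B)$ is normal and does not depend on
$P$~\cite{PS}, and the quotient is denoted by $K_1^G(B)$.

The only property of $E_P$ that we use is that it is a subgroup functor of $G$. For $H=G=\GL_r$ the following
lemma is~\cite[Theorem 2.3]{Wi}.

\begin{lem}\label{lem:lift}
Let $G$ be an affine $R$-group scheme, let $H$ be a subgroup functor of $G$, and let $A=R[x_1,\ldots,x_n]/I$ be a
square-free discrete Hodge algebra. If $g\in G(A)$ satisfies $g|_\sigma\in H(R[\sigma])$ for every face $\sigma$ of $A$,
then $g$ is the image of an element of $H(R[x_1,\ldots,x_n])$. In particular, $g\in H(A)$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:extend} to the algebra $R[x_1,\ldots,x_n]$, for which every subset of $\{1,\ldots,n\}$ is a face,
and to $X=H$ with the action by right multiplication. The faces of $A$ form a subcomplex, and $(g|_\sigma)$ is a compatible
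family on it. We obtain $u\in H(R[x_1,\ldots,x_n])$ with $u|_\sigma=g|_\sigma$ for every face $\sigma$ of $A$.
By Lemma~\ref{lem:limit} the image of $u$ in $G(A)$ is $g$.
\end{proof}

For example, for $A=R[x,y]/(xy)$ the procedure of Lemma~\ref{lem:extend}, started at $u=1$, produces the lift
$g(0,y)\,g(0,0)^{-1}g(x,0)$.

\begin{proof}[Proof of Theorem~\ref{thm:K1}]
The map is surjective because $R\to A\to R$ is the identity. Let $g_1,g_2\in G(A)$ have the same image in
$K_1^{G,P}(R)$, and put $g=g_1^{-1}g_2$. For every face $\sigma$ the class of $g|_\sigma$ maps to the base point of
$K_1^{G,P}(R)$, so $g|_\sigma\in E_P(R[\sigma])$ by the hypothesis. Lemma~\ref{lem:lift} gives $g\in E_P(A)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K1}]
By~\cite[Theorem 1.1]{St-A1}, one has $K_1^G(B)\cong K_1^G(B[x])$ for every regular ring $B$ containing a field and every
reductive $B$-group $G$ of isotropic rank $\ge 2$. Taking $B=R,\ R[x_1],\ R[x_1,x_2],\ldots$, we see that
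Theorem~\ref{thm:K1} applies.
\end{proof}

\end{document}
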